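\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\BN}{\mathbf N}
\newcommand{\Bu}{\mathbf u}
\newcommand{\Bv}{\mathbf v}
\newcommand{\By}{\mathbf y}
\newcommand{\Bz}{\mathbf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}

\title[Stabilization beyond deep weights]{Stabilization in Kac--Moody algebras beyond deep weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 05E05}

\begin{document}
\begin{abstract}
Webster proved that tensor product and branching multiplicities stabilize when type $A$ strings in a symmetrizable Dynkin diagram are lengthened, provided the weights are ``deep.'' We remove this hypothesis. With one string the multiplicities always stabilize, up to an unavoidable dependence on parity next to a fork of type $D$. With several strings they are piecewise quasi-polynomial, and we classify the diagrams for which they stay bounded.

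For deep weights we find the optimal stable range, and we show that weight multiplicities are polynomial for all lengths. We also decide when a dominant weight attains the degree bound, which proves the degree conjecture of Benkart and Kass for $A_r^{(1)}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Suppose that a Dynkin diagram contains strings of simple edges, and let these strings grow. A weight which vanishes along the strings makes sense for each of the resulting Kac--Moody algebras, so one can ask how multiplicities depend on the lengths. Kleber and Viswanath \cite{KV} proved that tensor product multiplicities stabilize for a class of diagrams which they call extensible. For general diagrams the known result needs a condition on the weights. One assumes that the relevant element of the root lattice is \emph{deep}: it has a constant coefficient $\si$, the depth, along each string.

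\begin{thm}[Webster \cite{Web}]\label{old}
For deep weights and sufficiently long strings, the tensor product and branching multiplicities are constant, and the weight multiplicities are polynomials in the lengths of degree at most the depth.
\end{thm}

For one string, the first assertion was also proved by Viswanath \cite{Vis}. Both proofs need strings of length greater than $2\si$. The second assertion extends a theorem of Benkart, Kang, Lee, Misra and Shin \cite{BKLMS} on $A_r^{(1)}$.

Depth is a real restriction, already in types $B$, $C$ and $D$. There Viswanath obtains stabilization under conditions on the weights, and Biswas \cite{Bis} studies weights supported at the type $A$ end. Webster \cite[\S2.1]{Web} reports numerical evidence that tensor product multiplicities may stabilize without depth. Our purpose is to settle this question, and to make Theorem~\ref{old} sharp.

\subsection{Summary of results}

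Fix a Dynkin diagram $H$, the \emph{head}, with generalized Cartan matrix $C_H$ and numbers $d_h>0$ such that $(d_h(C_H)_{hh'})$ is symmetric. Fix pairs of vertices $p_j\ne q_j$ with $d_{p_j}=d_{q_j}$, for $1\le j\le k$. For $\BN\in\Z_{\ge1}^k$, let $X(\BN)$ be obtained by joining $p_j$ to $q_j$ by a string of $N_j$ simple edges, for each $j$. (A string with $N_j=1$ subtracts $1$ from the two Cartan entries between $p_j$ and $q_j$.) Let $C(\BN)$ be the Cartan matrix and $X_0$ the set of new vertices. Every elastic subgraph in the sense of \cite{Web} has this form, after the terminal vertices of a loop or of a string with a free end are moved into the head.

An element $\mu\in\Z^H$ stands for a weight with labels $\mu(\al_h^\vee)=\mu_h$ on $H$ and labels $0$ on $X_0$. A vector $\Bv\in\Z^{X(\BN)}$ stands for $\sum v_i\al_i$. For $\mu,\nu\in\Z_{\ge0}^H$ we consider
\begin{itemize}
\item the multiplicity $a_\mu(\Bv;\BN)$ of the weight $\mu-\Bv$ in $V(\mu)$;
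\item the multiplicity $b_\mu(\Bv;\BN)$ in $V(\mu)$ of the irreducible module of highest weight $\mu-\Bv$ over the Levi subalgebra attached to $X_0$, which includes the whole Cartan subalgebra;
\item the multiplicity $c_{\mu,\nu}(\Bv;\BN)$ of $V(\mu+\nu-\Bv)$ in $V(\mu)\otimes V(\nu)$, taken to be $0$ if $\mu+\nu-\Bv$ is not dominant.
\end{itemize}

For $\Bu\in\Z^H$, extended by zero, let $S_\Bu(\BN)$ be the set of $\Bv\ge0$ with $C(\BN)\Bv=\Bu$. If the long diagrams $X(\BN)$ are affine, we also prescribe one coordinate of $\Bv$, which fixes the multiple of the null root (see Section~\ref{sec:arms}). For $\la\in\Z^H_{\ge0}$ and $\theta\in\Z^H$ put
\[
c^\la_{\mu,\nu}(\BN)=\sum_{\Bv\in S_{\mu+\nu-\la}(\BN)}c_{\mu,\nu}(\Bv;\BN),\qquad
b^\mu_\theta(\BN)=\sum_{\Bv\in S_{\mu-\theta}(\BN)}b_\mu(\Bv;\BN).
\]
If $C(\BN)$ is invertible, each sum has at most one term, and these are the usual multiplicities.

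We say that $\BN$ is \emph{large} if all $N_j$ are large. A function is \emph{piecewise quasi-polynomial} if it is a quasi-polynomial on each face of a finite arrangement of rational affine hyperplanes. Caps, and tame and wild arms, are simple features of the diagram, defined in Section~\ref{sec:arms}.

\begin{thm}\label{main}
Let $X(\BN)$ be connected and let $\mu,\nu,\la,\theta$ be arbitrary. The following hold for large $\BN$.
\begin{enumerate}
\item If $k=1$, then $c^\la_{\mu,\nu}$ and $b^\mu_\theta$ are constant, unless the string ends in a cap of type $D$. In that case they depend only on the parity of $N_1$.
\item For every $k$, they are piecewise quasi-polynomial in $\BN$.
\item If every arm is tame, they are bounded. More precisely, they depend only on the parities of the $N_j$ in arms of type $D$ and on the differences $N_j-N_{j'}$ in arms with two strings. All differences of sufficiently large absolute value give the same result.
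\item If some arm is wild, there are $\mu,\nu,\la$ for which $c^\la_{\mu,\nu}(\BN)$ is unbounded along a sequence with all $N_j\to\infty$.
\end{enumerate}
\end{thm}

Thus stabilization without depth is true for one string, up to parity, and false in general for several. We do not compute how large $\BN$ must be in Theorem~\ref{main}. For deep weights we can be exact. Call $\Bv\in\Z_{\ge0}^H$ \emph{deep} if $v_{p_j}=v_{q_j}=:\si_j$ for all $j$, and extend it to $X(\BN)$ by the value $\si_j$ along the $j$th string.

\begin{thm}\label{deep}
Let $\Bv$ be deep.
\begin{enumerate}
\item The numbers $c_{\mu,\nu}(\Bv;\BN)$ and $b_\mu(\Bv;\BN)$ do not depend on $N_j$ in the range $N_j\ge\si_j$. For every depth $\si_j\ge2$ this range is optimal, already in type $A$.
\item There is a polynomial, of degree at most $\si_j$ in $N_j$, which equals $a_\mu(\Bv;\BN)$ for \emph{all} $\BN\in\Z^k_{\ge1}$.
\item Suppose $\mu-\Bv$ is dominant. Then $\prod_jN_j^{\si_j}$ occurs in this polynomial if and only if each connected component of $\{h\in H: v_h>0\}$ contains a vertex with $\mu_h>0$.
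\end{enumerate}
\end{thm}

Part (3) gives the exact degree conjectured by Benkart and Kass and left open in \cite{BKLMS}; see Corollary~\ref{BK}.

We use characters in place of paths or quiver varieties. The tool behind Theorem~\ref{deep} is a single series of symmetric functions which specializes to the Weyl--Kac numerator of $X(\BN)$ for every $\BN$. Large rank limits of the Weyl--Kac formula were obtained, in Deligne's categories, by Pakharev \cite{Pak} for affine algebras and by Motorin \cite{Mot} for algebras built from star-shaped diagrams. Our series is of the same nature. The point here is that it is exact at every finite length.

Section~\ref{sec:nondeep} describes where non-deep weights can occur, and Section~\ref{sec:char} proves the character formula. Tensor product and branching multiplicities are treated in Section~\ref{sec:stab}, and weight multiplicities in Section~\ref{sec:wt}.

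\section{Weights which are not deep}\label{sec:nondeep}

Let $r_h$ be the number of string ends at $h\in H$, and put $C^\circ=C_H-\operatorname{diag}(r_h)$. For $\Bz\in\Z^{X(\BN)}$ we have
\begin{equation}\label{label}
(C(\BN)\Bz)_h=(C^\circ\Bz|_H)_h+\sum(z_h-z_i),
\end{equation}
where the sum is over the string edges $\{h,i\}$ at $h$. The \emph{cut diagram} $X^\circ$ is obtained from $H$ by attaching an infinite tail at each of the $2k$ string ends.

\subsection{Arms}\label{sec:arms}

In the rest of this section $X(\BN)$ is connected, $k\ge1$ and $\BN$ is large. A connected component of $H$ is a \emph{link} if its component in $X^\circ$ is a doubly infinite path of simple edges. It is a \emph{cap} of type $B$, $C$ or $D$ if it carries one tail and, with a long finite piece of that tail, forms a diagram $B_n$, $C_n$ or $D_n$. The \emph{core} $K$ is the union of the other components of $H$.

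If there are no other components, then $X(\BN)$ is a cycle or a chain with two caps, so it is affine. In this case we choose one component, a cap if there is one, and declare it to be the core. We also choose $o\in K$, and we prescribe $v_o$ in the definition of $S_\Bu(\BN)$.

The \emph{arms} are the connected components of $X(\BN)\setminus K$. An arm is a chain of strings and links which starts at the core. It either returns to the core, and has type $A$, or it ends in a cap, and has type $B$, $C$ or $D$. An arm is \emph{tame} if it has type $A$ and at most two strings, or type $B$, $C$ or $D$ and one string. Otherwise it is \emph{wild}.

The next lemma is a form of the classification of additive functions on infinite diagrams \cite{HPR}.

\begin{lem}\label{null}
Let $Z$ be a component of $H$, and let $\Bz\ge0$ be a nonzero real vector on $Z$ with $C^\circ\Bz=0$. Then $\Bz>0$ on $Z$, and $Z$ is a link or a cap.
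\end{lem}
\begin{proof}
If $z_h=0$, the equation at $h$ forces $\Bz$ to vanish at the neighbours of $h$. So $\Bz>0$. Take two copies of $Z$ and join corresponding string ends by paths with ten edges. Extending $\Bz$ by constants along the paths gives a positive null vector, so the new diagram is affine \cite[Cor.~4.3]{Kac}. It has more than nine vertices, so it belongs to one of the infinite series. If $Z$ has at least two string ends, the new diagram contains a cycle. It is then of type $A^{(1)}$, and $Z$ is a link. Otherwise its two halves are isomorphic, so it has type $C^{(1)}$, $D^{(1)}$ or $D^{(2)}$, and $Z$ is a cap.
\end{proof}

\subsection{Patterns}\label{sec:patterns}

Number the vertices of an arm $1,2,\dots$, starting next to a core vertex, which we number $0$. In type $A$, let $n$ be the core vertex at the far end and put $G=\GL_n$. Otherwise let $G$ be $\mathrm{Spin}_{2n+1}$, $\mathrm{Sp}_{2n}$ or $\mathrm{Spin}_{2n}$, with the arm as its diagram. We write weights of $G$ in the standard coordinates $\epsilon_i$. Put
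\[
(-\Bz)^G=z_0\epsilon_1-\sum_{i\in\text{arm}}z_i\al_i,
\]
with the further term $-z_n\epsilon_n$ in type $A$. This weight has the same labels on the arm as $-\Bz$. Each string edge $\{i-1,i\}$ corresponds to its $i$th coordinate, which equals $z_{i-1}-z_i$. The vector $\Bz$ is determined by $\Bz|_K$ and the weights $(-\Bz)^G$ for all arms.

For $\mu\in\Z^H$, let $\mu^G$ be the weight of $G$ with the same labels, and with last coordinate $0$ in type $A$. Put $(\mu-\Bz)^G=\mu^G+(-\Bz)^G$.

We call an object \emph{fixed} if it does not depend on large $\BN$, and \emph{bounded} if it is bounded independently of $\BN$. A \emph{pattern} is a family of weights of $G$, indexed by large $\BN$, with the following property. On the coordinates of each string, apart from a fixed number at either end, it takes a single fixed value, and all the other coordinates are fixed. For example, $\mu^G$ is a pattern.

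\begin{lem}\label{finite}
Fix $\Bu\in\Z^H$. For large $\BN$ and $\Bv\in S_\Bu(\BN)$, the vector $\Bv|_K$ takes only finitely many values, and each $(-\Bv)^G$ belongs to one of finitely many patterns.
\end{lem}
\begin{proof}
The labels of $(-\Bv)^G$ are those of $-\Bu$. In types $B$, $C$, $D$ they determine the weight. In type $A$ they determine the differences of the coordinates, and the coordinates add up to $v_0-v_n$. So all coordinates are $O(1+\|\Bv|_K\|/\min_jN_j)$, and it suffices to bound $\Bv|_K$. By \eqref{label},
\[
\|C^\circ\Bv|_K\|=O\bigl(1+\|\Bv|_K\|/\min\nolimits_jN_j\bigr).
\]
If there were no bound, the vectors $\Bv|_K/\|\Bv|_K\|$ would accumulate at some nonzero $\Bz\ge0$ on $K$ with $C^\circ\Bz=0$. This contradicts Lemma~\ref{null}. Indeed, in the non-affine case $K$ contains no link or cap, and in the affine case $K$ is connected and $z_o=0$.
\end{proof}

\subsection{Examples}

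The dependence on parity in Theorem~\ref{main} does occur, and it is not caused by the root lattice. In type $D_n$ take $\mu=\nu=2\omega_n$ and $\la=0$. Then $\mu+\nu-\la$ lies in the root lattice for every $n$, but the multiplicity is $1$ for even $n$ and $0$ for odd $n$.

The dependence on differences also occurs. In type $A_{n-1}$, the module $V(\omega_r)\otimes V(\omega_r)$ has an invariant exactly when $r=n-r$.

Finally, depth cannot be dropped from Theorem~\ref{deep}(2). In type $B_n$, the zero weight space of $V(2\omega_n)=\bigwedge^n\C^{2n+1}$ has dimension $\binom n{\lfloor n/2\rfloor}$.

\section{A character formula for all lengths}\label{sec:char}

\subsection{The parabolic Weyl--Kac formula}

Let $I$ be a subdiagram of finite type in a symmetrizable diagram, and let $I^c$ be its complement. Write $w\cdot\mu=w(\mu+\rho)-\rho$. Let $W^I$ be the set of shortest representatives of the cosets $W_Iw$, let $\chi^I_\gamma$ be the irreducible Levi character of highest weight $\gamma$, and let $\Delta_I=\prod(1-e^{-\al})$, over the positive roots of $I$. For dominant $\mu$ put
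\[
A^I_\mu=\sum_{w\in W^I}(-1)^{\ell(w)}\chi^I_{w\cdot\mu},
\quad\text{so that}\quad
\Delta_IA^I_\mu=\sum_{w\in W}(-1)^{\ell(w)}e^{w\cdot\mu}.
\]
The Weyl--Kac formula \cite[Thm.~10.4]{Kac} becomes
\begin{equation}\label{WK}
\ch V(\mu)=A^I_\mu/A^I_0,\qquad
1/A_0^I=\prod(1-e^{-\beta})^{-\operatorname{mult}\beta},
\end{equation}
where $\beta$ runs over the positive roots which are not roots of $I$.

Write $[\chi]F$ for the coefficient of an irreducible character $\chi$ in $F$. Since $w\cdot\mu$ is not dominant for $w\ne1$, the multiplicity of $V(\la)$ in a virtual character $F$ is $[\chi^I_\la]A^I_0F$. In particular,
\begin{equation}\label{tensor}
[V(\mu)\otimes V(\nu):V(\la)]=[\chi^I_\la]\,A^I_\mu A^I_\nu/A^I_0 .
\end{equation}

\begin{lem}\label{local}
Let $w\in W^I$, and suppose that the coefficients of $\mu-w\cdot\mu$ on $I^c$ add up to at most $s$. Then $\ell(w)\le s$, and a reduced word for $w$ uses only vertices at distance less than $s$ from $I^c$.
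\end{lem}
\begin{proof}
We have $\mu-w\mu\ge0$, and $\rho-w\rho$ is the sum of the $\ell(w)$ positive roots made negative by $w^{-1}$. None of these is a root of $I$, so $\ell(w)\le s$. Every connected component of the support of $w$ meets $I^c$, since otherwise $w$ would have a left descent in $I$.
\end{proof}

Consequently, the terms of $A^I_\mu$ of bounded degree on $I^c$ are indexed by a finite set, which depends only on a bounded neighbourhood of $I^c$.

\subsection{Symmetric functions}

Let $\La$ be the ring of symmetric functions \cite{Mac}. For $x=(x_1,\dots,x_N)$ put $\ev_N(f\otimes g)=f(x)g(x^{-1})$. For partitions $\xi,\eta$ put
\[
s_{[\xi,\eta]}=\sum_\zeta(-1)^{|\zeta|}s_{\xi/\zeta}\otimes s_{\eta/\zeta'} .
\]
These elements form a basis of $\La\otimes\La$. By Koike \cite{Koi}, if $N\ge\ell(\xi)+\ell(\eta)$, then $\ev_Ns_{[\xi,\eta]}$ is the irreducible character of $\GL_N$ with highest weight
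\[
[\xi,\eta]_N=(\xi_1,\xi_2,\dots,0,\dots,0,\dots,-\eta_2,-\eta_1).
\]
Hence $\ev_N$ is injective on any given finite-dimensional subspace once $N$ is large.

For $m\in\Z^N$ let $\kappa_N(m)=\sum_im_i(m_i+N+1-2i)$ be the Casimir eigenvalue. It is invariant under the dot action of $S_N$. Put $\kappa(\xi)=\sum_i\xi_i(\xi_i+1-2i)$.

\begin{lem}\label{casimir}
For every $N\ge1$, the highest weight $m$ of each irreducible character occurring in $\ev_Ns_{[\xi,\eta]}$ satisfies
\[
\kappa_N(m)=N(|\xi|+|\eta|)+\kappa(\xi)+\kappa(\eta).
\]
\end{lem}
\begin{proof}
For large $N$ this is a direct computation with $m=[\xi,\eta]_N$. To pass to all $N$ we interpolate the Casimir operator, as in \cite{SV}. Let $\partial_i=x_i\,\partial/\partial x_i$. The operator
\[
D_N=\sum_i\partial_i^2+\sum_{i<i'}\frac{x_i+x_{i'}}{x_i-x_{i'}}(\partial_i-\partial_{i'})
\]
acts by $\kappa_N(m)$ on the irreducible character of highest weight $m$.

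Let $\mathsf p_r=\sum x_i^r$. The first sum in $D_N$ sends $\prod_a\mathsf p_{r_a}$ to
\[
\sum_ar_a^2\prod_b\mathsf p_{r_b}+\sum_{a\ne b}r_ar_b\,\mathsf p_{r_a+r_b}\prod_{c\ne a,b}\mathsf p_{r_c},\qquad\text{where }\mathsf p_0=N .
\]
The second sum is a derivation. For $r>0$ it sends $\mathsf p_{\pm r}$ to
\[
r(N-r)\mathsf p_{\pm r}+r\sum_{0<b<r}\mathsf p_{\pm b}\mathsf p_{\pm(r-b)}.
\]
Thus $D_N\ev_N=\ev_N(D'+ND'')$ for all $N$, where $D'$ and $D''$ are operators on $\La\otimes\La\otimes\mathbb Q$ which do not depend on $N$. The case of large $N$ and the injectivity of $\ev_N$ show that $s_{[\xi,\eta]}$ is an eigenvector of $D'$ and of $D''$, with eigenvalues $\kappa(\xi)+\kappa(\eta)$ and $|\xi|+|\eta|$ respectively. The lemma follows.
\end{proof}

\subsection{The universal numerator}

Name the vertices of the $j$th string $(j,0)=p_j,\ (j,1),\dots,(j,N_j)=q_j$. We embed the root lattice of $X(\BN)$ in a group of monomials by
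\[
e^{-\Bz}=t^{\Bz|_H}\prod_j\prod_{i=1}^{N_j}x_{j,i}^{m_{j,i}},\qquad m_{j,i}=z_{j,i-1}-z_{j,i},
\]
where $t=(t_h)_{h\in H}$. Then $e^{-\al_{j,i}}=x_{j,i+1}/x_{j,i}$. So the Levi characters for $X_0$ become characters of $\prod_j\GL_{N_j}$, multiplied by monomials in $t$. We write $\Delta=\Delta_{X_0}$.

Let $R=(\La\otimes\La)^{\otimes k}$, and let $\ev_\BN$ evaluate the $j$th factor at $x_j$. For $\Bz\in\Z^H_{\ge0}$, let $R_\Bz$ be spanned by the elements $\bigotimes_j(f_j\otimes g_j)$, with $f_j,g_j$ homogeneous and
\begin{equation}\label{filt}
z_{p_j}-\deg f_j=z_{q_j}-\deg g_j\ge0\quad\text{for all }j.
\end{equation}
Then $\widehat R=\prod_\Bz R_\Bz t^\Bz$ is a ring, in which every series with constant term $1$ is invertible. Taking partial sums of exponents along the strings shows that each monomial in $\ev_\BN(R_\Bz t^\Bz)$ is $e^{-\By}$ for some $\By\ge0$.

Let $\Omega$ be the set of elements of the Weyl group of $X^\circ$ with no left descent on the tails. For $w\in\Omega$ put $\Bz(w)=\mu-w\cdot\mu$. The weight $w\cdot\mu$ is dominant on the tails. Therefore the successive drops of $\Bz(w)$ along the tail at $p_j$ form a partition $\xi_j(w)$ of $z_{p_j}(w)$. Likewise the drops along the tail at $q_j$ form a partition $\eta_j(w)$ of $z_{q_j}(w)$. Define
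\[
\cA_\mu=\sum_{w\in\Omega}(-1)^{\ell(w)}\,t^{\Bz(w)|_H}\bigotimes_js_{[\xi_j(w),\eta_j(w)]}.
\]
By Lemma~\ref{local}, this is an element of $\widehat R$ with constant term $1$.

\begin{thm}\label{universal}
For every $\BN\in\Z_{\ge1}^k$ we have $A^{X_0}_\mu=e^\mu\ev_\BN(\cA_\mu)$. In particular,
\[
\ch V(\mu)=e^\mu\ev_\BN(\cA_\mu/\cA_0).
\]
\end{thm}

\begin{proof}
Write $F_\BN=\Delta\ev_\BN(\cA_\mu)=\sum_{\Bz\ge0}f(\Bz)e^{-\Bz}$, so that $f(0)=1$. We must show that $F_\BN=\sum_{w\in W}(-1)^{\ell(w)}e^{w\cdot\mu-\mu}$.

\emph{Step 1: long strings.} For a given monomial in $t$, its coefficients on the two sides agree when $\BN$ is large. Indeed, by Lemma~\ref{local} the relevant elements of $W^{X_0}$ are the same as the relevant elements of $\Omega$. The corresponding $\GL_{N_j}$-weights are $[\xi_j(w),\eta_j(w)]_{N_j}$, and Koike's formula applies.

\emph{Step 2: antisymmetry.} We claim that, for every $\BN$, the coefficient $f(\Bz)$ changes sign when $\mu-\Bz$ is replaced by $s_i\cdot(\mu-\Bz)$. For $i\in X_0$ this holds because $\ev_\BN(\cA_\mu)$ is symmetric in each alphabet.

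Let $i=h\in H$, and let $E$ be the set of strings with an end at $h$. The construction is unchanged if a string is reversed, so we may assume that $p_j=h$ for $j\in E$. By \eqref{label}, the reflection multiplies $e^{-\Bz}$ by
\[
\Bigl(t_h\prod_{j\in E}x_{j,1}\Bigr)^{r},\qquad r=\mu_h+1-(C^\circ\Bz|_H)_h-\sum_{j\in E}m_{j,1}.
\]
It therefore replaces the factor $M=t^{\Bz|_H}\prod_{j\in E}x_{j,1}^{m_{j,1}}$ by a monomial $M'$ in the same variables, and leaves the remaining variables alone. The monomial $M'$ depends only on $M$, and not on $\BN$. We must show that the coefficients of $M$ and $M'$ in $F_\BN$, which are Laurent polynomials in the remaining variables, add up to zero.

Obtain $\BN'$ from $\BN$ by lowering $N_j$ by one for $j\in E$. Let $\ev_{\BN'}$ and $\Delta'$ refer to the remaining variables. With $\mathsf e_l$ the elementary symmetric functions,
\[
\Delta=\Delta'\prod_{j\in E}\sum_{l\ge0}(-x_{j,1})^{-l}\,\mathsf e_l(x_{j,2},\dots,x_{j,N_j}).
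\]
Splitting one variable off a symmetric function is described by the coproduct of $\La$, whatever the number of variables. So the coefficient of $M$ in $F_\BN$ is $\Delta'\ev_{\BN'}(g_M)$, where $g_M\in R$ does not depend on $\BN$. Here only finitely many $l$ contribute, because each coefficient of $\cA_\mu$ has finite degree. By Step~1, $\ev_{\BN'}(g_M+g_{M'})=0$ for large $\BN$. Hence $g_M+g_{M'}=0$, which proves the claim for all $\BN$.

\emph{Step 3: the Casimir condition.} Normalize the invariant form by $(\al_h,\al_h)=2d_h$, and put $Q(\Bz)=(\Bz,\Bz)-2(\mu+\rho,\Bz)$. Along a string with $N$ edges,
\begin{align*}
2\sum_{i=1}^{N-1}z_i^2-2\sum_{i=1}^Nz_{i-1}z_i&=\sum_{i=1}^N m_i^2-z_0^2-z_N^2,\\
-2\sum_{i=1}^{N-1}z_i&=\sum_{i=1}^N(N+1-2i)m_i-(N-1)(z_0+z_N).
\end{align*}
It follows that
\[
Q(\Bz)=Q_0(\Bz|_H)+\sum_jd_{p_j}\bigl(\kappa_{N_j}(m_j)-N_j(z_{p_j}+z_{q_j})\bigr),
\]
where $Q_0$ does not depend on $\BN$. By Lemma~\ref{casimir}, on every monomial of $F_\BN$ coming from a given $w\in\Omega$, the function $Q$ takes the value
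\[
Q_0(\Bz(w)|_H)+\sum_jd_{p_j}\bigl(\kappa(\xi_j(w))+\kappa(\eta_j(w))\bigr).
\]
This does not depend on $\BN$. For large $\BN$ it equals $Q(\mu-w\cdot\mu)=0$. So, for every $\BN$, $f(\Bz)\ne0$ implies $Q(\Bz)=0$.

\emph{Step 4.} We finish as in the proof of the Weyl--Kac formula. By Step~2 the support of $f$ is a union of orbits. Let $\Bz\ge0$ have least height in one of them. Then $\mu+\rho-\Bz$ is dominant, and
\[
0=-Q(\Bz)=(\mu+\rho,\Bz)+(\mu+\rho-\Bz,\Bz).
\]
This forces $\Bz=0$. So $f$ is supported on the orbit of $0$, where Step~2 determines it.
\end{proof}

\section{Stabilization of multiplicities}\label{sec:stab}

\subsection{The stable range for deep weights}

\begin{proof}[Proof of Theorem~\ref{deep}(1)]
For deep $\Bv$ we have $e^{-\Bv}=t^\Bv$. By \eqref{label}, the labels of $\mu+\nu-\Bv$ do not depend on $\BN$, so we may assume that this weight is dominant. By \eqref{tensor} and Theorem~\ref{universal}, $c_{\mu,\nu}(\Bv;\BN)$ is the multiplicity of the trivial character of $\prod\GL_{N_j}$ in $\ev_\BN(g)$, where $g$ is the coefficient of $t^\Bv$ in $\cA_\mu\cA_\nu/\cA_0$. The same holds for $b_\mu(\Bv;\BN)$, with $\cA_\mu/\cA_0$.

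In either case $g\in R_\Bv$ is a combination of elements $\bigotimes_j(s_{\xi_j}\otimes s_{\eta_j})$ with $|\xi_j|=|\eta_j|\le\si_j$. The trivial character occurs once in $s_\xi(x)s_\eta(x^{-1})$ if $\xi=\eta$ and $\ell(\xi)\le N$, and otherwise it does not occur. This proves stability for $N_j\ge\si_j$.

For optimality, let $H=A_\si\sqcup A_\si$, with one string joining two end vertices. Then $X(N)=A_{n-1}$ with $n=2\si+N$. Take
\[
\Bv=\epsilon_1+\dots+\epsilon_\si-\epsilon_{n-\si+1}-\dots-\epsilon_n=(1,2,\dots,\si,\dots,\si,\dots,2,1),
\]
and take all $\mu_h,\nu_h\ge\si$. If $w$ involves $s_h$, the coefficient of $\al_h$ in $\mu-w\cdot\mu$ is at least $\mu_h+1$. So only $w=1$ contributes from $A^{X_0}_\mu$ and $A^{X_0}_\nu$. By \eqref{WK}, both multiplicities then count the $\mathfrak{sl}_N$-invariants of weight $-\Bv$ in the symmetric algebra of
\[
(\C^\si\otimes\C^N)\oplus((\C^N)^*\otimes\C^\si)\oplus T.
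\]
Here $T$ is a sum of root spaces on which $\mathfrak{sl}_N$ acts trivially, and it does not depend on $N$. By Cauchy's formula, we are computing a weight multiplicity in
\[
\bigoplus_{|\xi|\le\si,\ \ell(\xi)\le N}S_\xi\C^\si\otimes S_\xi\C^\si\otimes\operatorname{Sym}T .
\]
Passing from $N=\si-1$ to $N=\si$ adds the term $\xi=(1^\si)$, which contributes exactly $1$.
\end{proof}

\subsection{Reduction to the arms}

We now take up Theorem~\ref{main}, using the notation of Section~\ref{sec:patterns}. For the group $G$ of an arm, consider the quantities
\begin{equation}\label{basic}
[\chi_\gamma]\ \chi_\phi\,\chi_\psi\,\ev_n(g).
\end{equation}
Here $\gamma,\phi,\psi$ are dominant patterns, and $g\in\La\otimes\La$ is fixed and such that $\ev_n(g)$ is a virtual character of $G$.

\begin{prop}\label{reduce}
For large $\BN$, each of $c^\la_{\mu,\nu}(\BN)$ and $b^\mu_\theta(\BN)$ is a fixed finite linear combination of products of quantities \eqref{basic}, with one factor for each arm.
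\end{prop}
\begin{proof}
Let $I$ be the union of the arms. It has finite type and $I^c=K$. We represent the weight $\mu-\Bz$ by the monomial $t^{\Bz|_K}\prod_Ge^{(\mu-\Bz)^G}$.

By Lemma~\ref{finite}, as $\Bv$ runs over $S_{\mu+\nu-\la}(\BN)$ for large $\BN$, there are finitely many possibilities for the vector $\By=\Bv|_K$ together with the patterns $\gamma_G=(\mu+\nu-\Bv)^G$. Fix one that occurs, and consider the coefficient of $t^\By\prod_G\chi_{\gamma_G}$ in $A^I_\mu A^I_\nu/A^I_0$ for an arbitrary large $\BN$. If no $\Bv\ge0$ in the root lattice has these data, the coefficient is zero. If some $\Bv\ge 0$ does, then it is unique, and it lies in $S_{\mu+\nu-\la}(\BN)$. This is because the labels of $\Bv$ on the arms, and by \eqref{label} also those on $K$, are determined by the data independently of $\BN$. By \eqref{tensor}, $c^\la_{\mu,\nu}(\BN)$ is therefore the sum of these finitely many coefficients.

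Expand $1/A_0^I=\sum_r(1-A_0^I)^r$. By Lemma~\ref{local}, the coefficient of $t^\By$ in $A^I_\mu A^I_\nu/A^I_0$ is a fixed finite signed sum of products
\[
\prod_G\chi_{(w\cdot\mu)^G}\,\chi_{(w'\cdot\nu)^G}\,\chi_{(w_1\cdot0)^G}\cdots\chi_{(w_r\cdot0)^G},
\]
where all the Weyl group elements are fixed and supported near $K$. The first two highest weights are patterns. Each $(w_i\cdot0)^G$ is $[\xi,\eta]_n$ in type $A$, and $(\xi,0,\dots,0)$ in the other types, with $\xi,\eta$ fixed. Its character is $\ev_n$ of a fixed element of $\La\otimes\La$, by the universal character formulas of \cite{Koi,KT}. This proves the assertion for $c^\la_{\mu,\nu}$.

For branching we use the crystal of $V(\mu)$ \cite{Lit}. The number $c_{\mu,\nu}(\Bv;\BN)$ counts the elements $x$ of weight $\mu-\Bv$ with $\varepsilon_i(x)\le\nu_i$ for all $i$. The number $b_\mu(\Bv;\BN)$ counts those with $\varepsilon_i(x)=0$ for all $i\in X_0$. We claim that $\varepsilon_h(x)$ is bounded for $h\in H$ and $\Bv\in S_{\mu-\theta}(\BN)$.

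For $h\in K$ this follows from $\varepsilon_h(x)\le v_h$ and Lemma~\ref{finite}. For $h$ in an arm, $\mu-\Bv+\varepsilon_h(x)\al_h$ is a weight occurring in the coefficient of $t^{\Bv|_K}$ in $A^I_\mu/A^I_0$. As above, this coefficient is a fixed combination of products of characters whose highest weights are patterns. So its weights have bounded coordinates, and the label $\theta_h+2\varepsilon_h(x)$ is bounded. This proves the claim. Thus $b^\mu_\theta(\BN)=c^{\nu+\theta}_{\mu,\nu}(\BN)$ for a fixed $\nu$ with all $\nu_h$ sufficiently large.
\end{proof}

\subsection{Classical groups}

\begin{prop}\label{classical}
For large $\BN$, the quantity \eqref{basic} is piecewise quasi-polynomial. If the arm has one string, it is constant in types $A$, $B$, $C$, and depends only on the parity of the length in type $D$. If the arm has type $A$ and two strings $j,j'$, it is a constant plus a finitely supported function of $N_j-N_{j'}$.
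\end{prop}

\begin{proof}
\emph{Step 1: passage to $\GL_n$.} Let $G$ have type $B$, $C$ or $D$, and let $L$ be the Levi subgroup obtained by deleting the vertex $n$. It is $\GL_n$, or a double cover of it. By \eqref{WK} and Littlewood's identities \cite[I.5, Ex.~4, 5]{Mac},
\[
1/A^L_0=\sum_{\pi\in\cP}s_\pi(x^{-1}).
\]
Here $\cP$ consists of all partitions in type $B$, of those with even rows in type $C$, and of those with even columns in type $D$. So \eqref{basic} equals
\[
\sum_{w,w'\in W^L}(-1)^{\ell(w)+\ell(w')}\sum_{\pi\in\cP}[\chi^L_\gamma]\ \chi^L_{w\cdot\phi}\,\chi^L_{w'\cdot\psi}\,\ev_n(g)\,s_\pi(x^{-1}).
\]

An element $w\in W^L$ negates some coordinates of $\phi+\rho$ and sorts the result. If $i<n$ is the first negated position, the last coordinate of $w\cdot\phi$ is $-(n-i)+O(1)$. In a nonzero term, $\gamma$ is the sum of $w\cdot\phi$ and a weight of the product of the other factors. The coordinates of such weights are bounded above, since $(w'\cdot\psi)_1\le\psi_1$. Hence $n-i$ is bounded, and the same holds for $w'$. Only a fixed finite set of pairs $w,w'$ contributes, and these change only a bounded number of final coordinates.

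Therefore \eqref{basic} is a fixed combination of quantities
\begin{equation}\label{glsum}
\sum_{\pi\in\cP}[s_\pi]\ \chi^L_{\phi}\,\chi^L_{\psi}\,\ev_n(g)\,\overline{\chi^L_\gamma},
\end{equation}
where $\phi,\psi,\gamma$ are now dominant patterns for $L$, and the bar inverts the variables. In type $A$, \eqref{basic} already has this form, with $L=G$ and $\cP=\{\varnothing\}$.

\emph{Step 2: one string.} Each pattern now has the form $d+[\xi,\eta]_n$ with $d,\xi,\eta$ fixed, where $d$ is added to every coordinate. So the product in \eqref{glsum} is $\det^d\ev_n(g')$, with $d$ and $g'$ fixed. Expanding $g'$ in the basis $s_{[\xi,\eta]}$, we see that \eqref{glsum} is a fixed combination of indicator functions of conditions
\[
d+[\xi,\eta]_n\in\cP .
\]
For large $n$, such a condition does not depend on $n$ in types $A$, $B$ and $C$. In type $D$ it depends only on the parity of $n$.

\emph{Step 3: two strings in type $A$.} Delete a vertex of the link, to get the Levi subgroup $L=\GL_{n'}\times\GL_{n''}$, with alphabets $x$ and $y$. The numbers $n'-N_j$ and $n''-N_{j'}$ are fixed. By Cauchy's identity, $1/A_0^L=\sum_\pi s_\pi(x^{-1})s_\pi(y)$, over all partitions $\pi$. Expand \eqref{basic} over $w,w'\in W^L$ as in Step~1.

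Now $w$ distributes the coordinates of $\phi+\rho$ between the two blocks. If $i$ is the last position sent to the first block, then $(w\cdot\phi)_{n'}=\phi_i-(i-n')$. The weights of the other factors have their first $n'$ coordinates bounded above. So $i-n'$ is bounded in every nonzero term. Symmetrically, the first position sent to the second block is at least $n'-O(1)$. Thus $w$, and likewise $w'$, permutes only a bounded set of positions near $n'$.

Each block contains one string, and $\ev_n(g)$ is a fixed combination of products $\ev_{n'}(g_1)\ev_{n''}(g_2)$. Arguing as in Step~2 in each block, we find that \eqref{basic} is a fixed combination of indicator functions of conditions
\[
d+[\xi,\eta]_{n'}\ \text{ and }\ \tilde d+[\tilde\xi,\tilde\eta]_{n''}\ \text{ are the same partition, up to zeros.}
\]
For large $n',n''$ such a condition forces $d=\tilde d\ge0$. If $d=0$, it does not depend on $n'$ or $n''$. If $d>0$, it depends only on $n'-n''$, and it holds for at most one value of this difference.

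\emph{Step 4: any number of strings.} In \eqref{glsum} we may take $g=s_\xi\otimes s_\eta$. After twisting by fixed powers of the determinant, we may assume that $\phi,\psi,\gamma$ are partitions; if integrality prevents this, then \eqref{glsum} is zero. In terms of Littlewood--Richardson coefficients for triple products, \eqref{glsum} equals
\[
\sum_{\pi\in\cP}\ \sum_{\ell(\tau)\le n}c^\tau_{\phi\psi\xi}\,c^\tau_{\gamma\eta\pi}.
\]
In a nonzero term, $\tau$ has bounded first row, and it contains all the other partitions. Transpose everything. All the partitions then have a bounded number of rows, and the rows of $\phi',\psi',\gamma'$ are affine functions of $\BN$.

A Littlewood--Richardson tableau with a bounded number of rows is encoded by a bounded number of integers, subject to linear equations and inequalities. The conditions $\pi\in\cP$ and $\ell(\tau)\le n$ are also linear, once we use the halves of the even rows as variables where necessary. So we are counting the nonnegative integer solutions of a linear system with a fixed matrix and a right-hand side affine in $\BN$, whose real solutions form a polytope. Such a count is piecewise quasi-polynomial \cite{Stu}.
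\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (2) and (3) follow from Propositions~\ref{reduce} and~\ref{classical}. Part (1) is a special case of (3), because an arm with one string is tame.

For (4), take $\mu$, $\nu$ and $\Bv$ supported on a wild arm, and prescribe $v_o=0$ in the affine case. As $\Bv|_K=0$, formula \eqref{tensor} shows that $c_{\mu,\nu}(\Bv;\BN)$ is a tensor product multiplicity $[\chi_\gamma]\chi_\phi\chi_\psi$ for the group $G$ of this arm.

In type $A$ the arm has at least two links. Choose a vertex in each of two links, and choose the lengths so that these vertices divide the coordinates into three blocks of equal size $M$. Take
\[
\phi=\psi=(2^M,1^M,0^M),\qquad\gamma=(3^M,2^M,1^M).
\]
By transposition the multiplicity is $c^{(3M,2M,M)}_{(2M,M),(2M,M)}=M+1$.

In the other types, choose a vertex in a link, let $M$ be its number along the arm, and choose the lengths so that $n>2M$. Take $\phi=\psi=\gamma=(2^M,0^{n-M})$. By the Newell--Littlewood formula \cite{Koi}, the multiplicity is $\sum c^\phi_{\xi\eta}c^\psi_{\eta\zeta}c^\gamma_{\zeta\xi}$. This counts the partitions which are their own complements in the rectangle $(2^M)$. There are $\lfloor M/2\rfloor+1$ of them.

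In both cases $\Bv=\phi+\psi-\gamma$, and its coefficients next to the core are fixed. So $\mu$, $\nu$ and $\la=\mu+\nu-\Bv$ have fixed nonnegative labels, which vanish on $X_0$. We can let $M$ and all $N_j$ tend to infinity, and then $c^\la_{\mu,\nu}(\BN)\ge c_{\mu,\nu}(\Bv;\BN)\to\infty$.
\end{proof}

\section{Weight multiplicities and their degree}\label{sec:wt}

Throughout this section $\Bv$ is deep. Let $g\in R_\Bv$ be the coefficient of $t^\Bv$ in $\cA_\mu/\cA_0$.

\begin{proof}[Proof of Theorem~\ref{deep}(2)]
By Theorem~\ref{universal}, $a_\mu(\Bv;\BN)$ is the constant term of $\ev_\BN(g)$ for every $\BN$. Expand $g$ in monomial symmetric functions $\mathsf m_\xi$. The constant term of $\ev_N(\mathsf m_\xi\otimes\mathsf m_\eta)$ is zero unless $\xi=\eta$. In that case it is
\[
\frac{N(N-1)\cdots(N-\ell(\xi)+1)}{\prod_{i\ge1}n_i(\xi)!},
\]
where $n_i(\xi)$ is the number of parts equal to $i$. This formula holds for all $N\ge1$. In the $j$th factor we have $\ell(\xi)\le|\xi|\le\si_j$, which gives the bound on the degree.
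\end{proof}

The leading coefficient is governed by the cut diagram. Truncate the tails of $X^\circ$ at a length greater than $\sum_hv_h$, and let $V^\circ(\mu)$ be the irreducible module of highest weight $\mu$ for the resulting diagram. For $\Bz\in\Z^H_{\ge0}$ with $\Bz\le\Bv$, let $U_\Bz$ be the sum of the weight spaces $V^\circ(\mu)_{\mu-\By}$ with $\By|_H=\Bz$. It is a module for a product of general linear groups, one for each tail. The coordinates of a weight are the successive drops of $\By$ along the tail.

\begin{lem}\label{lead}
The module $U_\Bz$ is polynomial, of degree $z_h$ for each tail at $h$. The monomial $\prod_jN_j^{\si_j}$ occurs in $a_\mu(\Bv;\BN)$ if and only if $U_\Bv\ne0$.
\end{lem}
\begin{proof}
Keeping only the terms with equality in \eqref{filt} defines a ring endomorphism of $\widehat R$. In $\cA_\mu$ it replaces each $s_{[\xi,\eta]}$ by $s_\xi\otimes s_\eta$. By \eqref{WK} and Lemma~\ref{local}, applied to the cut diagram, the coefficient of $t^\Bz$ in the image of $\cA_\mu/\cA_0$ is therefore the character of $U_\Bz$, in $2k$ independent alphabets. This gives the first assertion.

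By the preceding proof, the coefficient of $\prod_jN_j^{\si_j}/\si_j!$ is the coefficient of $\bigotimes_j(\mathsf m_{(1^{\si_j})}\otimes\mathsf m_{(1^{\si_j})})$ in $g$. This is the multiplicity in $U_\Bv$ of the weight which equals $(1^{\si_j})$ on both tails of the $j$th string, for every $j$. Every nonzero polynomial module of these degrees contains that weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deep}(3)]
If $\mu-\By$ is a weight of $V^\circ(\mu)$, then each connected component of the support of $\By$ meets the support of $\mu$. So the stated condition is necessary for $U_\Bv\ne0$.

For the converse we adapt the proof of \cite[Prop.~11.2]{Kac}. Choose $\Bz\le\Bv$ maximal with $U_\Bz\ne0$, and suppose that $\By=\Bv-\Bz$ is nonzero. The tails are long, so $U_\Bz$ has a weight whose first coordinate vanishes on every tail. The label of this weight at $h\in H$ is $\mu_h-(C^\circ\Bz)_h$. If this label is positive, the Chevalley generator $f_h$ is injective on the weight space. By maximality and the dominance of $\mu-\Bv$, we conclude that
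\[
(C^\circ\Bz)_h\ge\mu_h\ge(C^\circ\Bv)_h\qquad\text{whenever }y_h>0.
\]

Let $S$ be a connected component of the support of $\By$, and let $\By_S,\Bz_S$ be the restrictions to $S$. For $h\in S$ we get
\[
(C^\circ\By_S)_h\le0,\qquad(C^\circ\Bz_S)_h\ge\mu_h+\sum_{h'\notin S}|(C_H)_{hh'}|\,z_{h'}\ge0 .
\]
Since $(d_hC^\circ_{hh'})$ is symmetric,
\[
\sum_{h\in S}d_hy_h(C^\circ\Bz_S)_h=\sum_{h\in S}d_hz_h(C^\circ\By_S)_h\le0 .
\]
Hence $\mu$ vanishes on $S$, and $\Bz$ vanishes at all vertices of $H\setminus S$ adjacent to $S$. The vector $\By$ vanishes at those vertices too, and so does $\Bv$. Thus $S$ is a component of $\{h:v_h>0\}$ on which $\mu$ vanishes, contrary to the hypothesis. So $\Bz=\Bv$, and Lemma~\ref{lead} completes the proof.
\end{proof}

If $H$ is a path of simple edges and one string joins its two ends, then $X(N)=A_r^{(1)}$ with $r-N$ fixed. Our $\si$ is then the depth of \cite[(1.19)--(1.20)]{BKLMS}. That paper proves that the degree is at most $\si$, and states in its Section~1 the conjecture of Benkart and Kass that equality holds.

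\begin{cor}\label{BK}
In type $A_r^{(1)}$, let $\mu$ have positive level, and let $\mu-\Bv$ be dominant, with $\Bv\ge0$ of depth $\si$. Then the multiplicity of $\mu-\Bv$ in $V(\mu)$ is a polynomial in $r$ of degree exactly $\si$.
\end{cor}
\begin{proof}
Here $C^\circ$ is the graph Laplacian of the path $H$. Suppose that $\mu$ vanishes on a component $S$ of $\{h:v_h>0\}$. Dominance gives $(C^\circ\Bv_S)_h\le0$ for $h\in S$, so $\Bv_S^{\mathsf T}C^\circ\Bv_S\le0$. Therefore $\Bv_S$ is constant on $H$. Then $S=H$ and $\mu=0$, a contradiction. Now apply Theorem~\ref{deep}(3).
\end{proof}

\end{document}
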